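# Optimal Column-Based Reconstruction from One Projection Identity

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Guruswami and Sinop: for $k\le r\le n$, every $X\in\mathbb R^{m\times n}$ has $r$ columns, computable deterministically, whose span approximates $X$ with squared Frobenius error at most $\frac{r+1}{r+1-k}$ times that of the best rank-$k$ approximation. The proof rests on one identity between projection matrices. Two traces of this identity give the bound, and the same identity read as a recurrence gives the algorithm. Majorization, symmetric polynomials and characteristic polynomials are not used. The algorithm takes $O(rnm^\omega)$ arithmetic operations, or $O(rnm^2)$ when $m\le n$. The proof also shows that the same ratio is attained by a matrix of rank at most $k$ in the span of $r$ columns.

## 1 Introduction

Let $X\in\mathbb R^{m\times n}$, and let $X_{(k)}$ be its best rank-$k$ approximation, obtained by truncating the singular value decomposition (SVD). In column-based reconstruction one chooses a set $C$ of $r\ge k$ columns and approximates $X$ by $X_C^\Pi X$, where $X_C^\Pi$ is the orthogonal projection onto their span. The question is how the resulting error compares with that of $X_{(k)}$.

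Guruswami and Sinop [7] answered it with the following theorem, which they stated with the larger running time $O(rnm^\omega\log m)$. As usual, $O(m^\omega)$ is the cost of multiplying two $m\times m$ matrices.

**Theorem 1.1.** *Let $X\in\mathbb R^{m\times n}$ and $1\le k\le r\le n$. A deterministic algorithm using $O(rnm^\omega)$ arithmetic operations finds a set $C$ of $r$ columns with*

$$\|X-X_C^\Pi X\|_F^2\le\frac{r+1}{r+1-k}\,\|X-X_{(k)}\|_F^2. \tag{1.1}$$

*For $r=o(n)$ the trade-off is tight up to lower order terms, in the sense of [7]: there are $n\times n$ matrices on which every set of $r$ columns has error ratio at least $1+\frac kr-o(1)$.*

Thus $\lceil k/\varepsilon\rceil+k-1$ columns suffice for ratio $1+\varepsilon$, and about $k/\varepsilon$ are necessary.

Our purpose is to prove Theorem 1.1 more simply. The argument also strengthens the randomized result of [7]. Recall that *volume sampling* picks an $r$-set $C$ with probability proportional to $\det(X_C^TX_C)$.

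**Theorem 1.2.** *Let $1\le k\le r\le\operatorname{rank}X$, and let $C$ be a volume-sampled set of $r$ columns. Then*

$$\mathbb E\|X-X_C^\Pi X\|_F^2\le\mathbb E\|X-X_C^\Pi X_{(k)}\|_F^2\le\frac{r+1}{r+1-k}\,\|X-X_{(k)}\|_F^2. \tag{1.2}$$

*If $m\le n$, then $C$ can be sampled with $O(rnm^2)$ arithmetic operations.*

**1.1 Relation to previous work.** Volume sampling is due to Deshpande, Rademacher, Vempala and Wang [4], who proved the existence statement for $r=k$. The proof of the upper bound in [7] has four steps.

1. Express the expected error as a ratio of sums of Gram determinants, as in [4].
2. Use the characteristic polynomial to identify these sums with the elementary symmetric polynomials $e_j(\sigma)$ in the eigenvalues $\sigma_1\ge\sigma_2\ge\cdots$ of $X^TX$.
3. Prove $(r+1-k)\,e_{r+1}(\sigma)\le e_r(\sigma)\sum_{i>k}\sigma_i$ by Schur-concavity and majorization.
4. Invoke the derandomization of Deshpande and Rademacher [3], which calls a fast characteristic polynomial algorithm [8] for every candidate column.

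Fornace and Lindsey [6, Appendix C.3] simplified the proof of Schur-concavity. Step 3 can also be done by comparing monomials, since each monomial of $e_{r+1}$ has at least $r+1-k$ variables of index above $k$. We regard this extension of the argument in [4] as folklore. It gives the shortest earlier proof we know, and it still requires steps 1, 2 and 4.

We carry out step 1 for matrices instead of scalars. Steps 2 and 3 then disappear, and so does the characteristic polynomial subroutine in step 4. We keep the selection rule of [3] and prove its correctness below. A variant in [3] takes $O(rnm^2)$ operations plus an exact SVD in every round; we reach that operation count without any SVD.

We do not claim the matrix identity itself as new. Equivalent formulas in terms of symmetric polynomials appear in Rodomanov and Kropotov [9] and Xiang, Xie and Zhang [10, Lemma 2.2]. Belhadji, Bardenet and Chainais [1] use such a formula for the error along each eigendirection. We also recall the recursive form from work of Entezari, Banerjee and Kalantari on Kaczmarz methods, an attribution we make from memory. The recurrence is the classical one of Faddeev and LeVerrier. Our contribution is to deduce both the sharp bound and the algorithm directly from the identity, without passing through its spectral form.

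The matrix $X_C^\Pi X_{(k)}$ in (1.2) has rank at most $k$. So (1.2) holds in the rank-restricted model, in which Boutsidis, Drineas and Magdon-Ismail [2] use about $2k/\varepsilon$ columns. The guarantee stated in [7] uses the full column span.

The lower bound uses the example of Deshpande and Vempala [5] and the convexity argument of [7]. We include it for completeness, replacing a determinant computation by Cauchy–Schwarz.

**1.2 Our Techniques.** Let $C$ and $U$ be volume samples of sizes $r$ and $r+1$, and let $\Phi$ be the expected squared error of $C$. After normalization, the identity reads

$$XX^T\,\mathbb E\big[I-X_C^\Pi\big]=\frac{\Phi}{r+1}\,\mathbb E\big[X_U^\Pi\big].$$

An average of projections is at most $I$. Hence *no singular direction of $X$ contributes more than a $\frac1{r+1}$ fraction of the expected error*. The top $k$ directions contribute at most $\frac{k}{r+1}\Phi$, and the others contribute at most their total mass. This gives

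$$\Phi\le\frac{k}{r+1}\,\Phi+\|X-X_{(k)}\|_F^2,$$

which is the desired bound.

Section 3 proves the identity, Section 4 the bound, and Section 5 the algorithmic claims. Section 6 contains the lower bound.

## 2 Preliminaries and Notation

We write $X_i$ for column $i$ of $X$, and $X_S$ for the submatrix with columns in $S\subseteq[n]$. The orthogonal projection onto the span of $X_S$ is $X_S^\Pi$, and $X_S^\perp=I-X_S^\Pi$. We abbreviate $S\cup\{i\}$ and $S\setminus\{i\}$ to $S+i$ and $S-i$. For any matrix $Z$ with $m$ rows, $\|X_S^\perp Z\|_F^2=\mathsf{Tr}(ZZ^TX_S^\perp)$.

Let $v(S)=\det(X_S^TX_S)$ be the squared volume spanned by $X_S$, with $v(\emptyset)=1$. It equals the product of the squared lengths produced by Gram–Schmidt orthogonalization of these columns, in any order. Placing column $i$ last gives the "base times height" formula

$$v(S+i)=v(S)\,X_i^TX_S^\perp X_i\qquad(i\notin S). \tag{2.1}$$

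Define

$$M=XX^T,\qquad V_j=\sum_{|S|=j}v(S),\qquad N_j=\sum_{|S|=j}v(S)\,X_S^\perp .$$

Note that $V_j>0$ exactly when $j\le\operatorname{rank}X$. For another matrix $Y$, we write $v_Y$, $V_j(Y)$ and $N_j(Y)$.

## 3 Identity for sums of projections

**Lemma 3.1.** *For every $X$ and every $j\ge0$,*

$$MN_j=\sum_{|U|=j+1}v(U)\,X_U^\Pi. \tag{3.1}$$

*In particular, $\mathsf{Tr}(MN_j)=(j+1)V_{j+1}$.*

*Proof.* For every set $U$,

$$\sum_{i\in U}v(U-i)\,X_iX_i^TX_{U-i}^\perp=v(U)\,X_U^\Pi .$$

Indeed, both sides annihilate every vector orthogonal to the columns of $X_U$. Both sides also map $X_\ell$ to $v(U)X_\ell$ for $\ell\in U$: on the left only the term $i=\ell$ survives, and (2.1) evaluates it.

Sum over $|U|=j+1$. The left side becomes $\sum_{|S|=j}\sum_{i\notin S}v(S)X_iX_i^TX_S^\perp$. This equals $MN_j$, because $X_i^TX_S^\perp=0$ for $i\in S$. The trace formula follows since $X_U^\Pi$ has rank $j+1$ whenever $v(U)\ne0$. ∎

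## 4 Bound on the reconstruction error

*Proof of (1.2).* Let $P$ project onto the top $k$ left singular vectors of $X$. Then $X_{(k)}=PX$ and $P$ commutes with $M$, so

$$X_{(k)}X_{(k)}^T=PM,\qquad X_{(k)}(X-X_{(k)})^T=0.$$

Under volume sampling, $\mathbb E[X_C^\perp]=N_r/V_r$. Lemma 3.1 and the inequality $\mathsf{Tr}(PX_U^\Pi)\le k$ give

$$\Phi:=\mathbb E\|X_C^\perp X\|_F^2=\frac{\mathsf{Tr}(MN_r)}{V_r}=\frac{(r+1)V_{r+1}}{V_r}, \tag{4.1}$$

$$\mathbb E\|X_C^\perp X_{(k)}\|_F^2=\frac{\mathsf{Tr}(PMN_r)}{V_r}\le\frac{kV_{r+1}}{V_r}=\frac{k}{r+1}\,\Phi .$$

Put $T=\|X-X_{(k)}\|_F^2$. Among matrices with columns in the span of $X_C$, the closest to $X$ is $X_C^\Pi X$. Together with Pythagoras, this yields

$$\Phi\le\mathbb E\|X-X_C^\Pi X_{(k)}\|_F^2=T+\mathbb E\|X_C^\perp X_{(k)}\|_F^2\le T+\frac{k}{r+1}\,\Phi .$$

Hence $\Phi\le\frac{r+1}{r+1-k}T$. Substituting this in the rightmost expression bounds the whole chain by $\frac{r+1}{r+1-k}T$. ∎

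## 5 Column selection algorithm

The right side of (3.1) is $V_{j+1}I-N_{j+1}$. Lemma 3.1 therefore computes each $N_j$ from the previous one with a single matrix product:

$$N_0=I,\qquad N_{j+1}=\frac{\mathsf{Tr}(MN_j)}{j+1}\,I-MN_j. \tag{5.1}$$

We first dispose of the case $\operatorname{rank}X\le r$. At most $r$ Gram–Schmidt steps, costing $O(rnm)$ in total, detect this case and find a spanning set of columns. Padding that set to size $r$ gives error zero. In all other cases we use the following algorithm.

> **Algorithm 1.** Select$(X,r)$.
>
> **Input:** $X\in\mathbb R^{m\times n}$ and $1\le r<\operatorname{rank}X$.
>
> **Output:** A set $C$ of $r$ columns.
>
> **Procedure:**
>
> 1. Set $C\leftarrow\emptyset$ and $Y\leftarrow X$.
> 2. For $s=r,r-1,\dots,1$:
>    - (a) Compute $N_{s-1}(Y)$ and $N_s(Y)$ by (5.1), with $M=YY^T$.
>    - (b) For all $i$, set $a_i=Y_i^TN_s(Y)Y_i$ and $b_i=Y_i^TN_{s-1}(Y)Y_i$.
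>    - (c) Among the $i$ with $Y_i\ne0$, choose one minimizing $a_i/b_i$.
>    - (d) Set $C\leftarrow C+i$ and $Y\leftarrow Y_i^\perp Y$.
> 3. Return $C$.

**Theorem 5.1.** *Algorithm 1 uses $O(rnm^\omega)$ arithmetic operations, and its output satisfies (1.1) for every $k\le r$.*

*Proof of Correctness.* Throughout, $Y=X_C^\perp X$, so no column is chosen twice. Each round lowers the rank of $Y$ by one, so $\operatorname{rank}Y>s$ at the start of round $s$. We show that the potential

$$\Phi_s(Y)=\frac{(s+1)V_{s+1}(Y)}{V_s(Y)}$$

never increases.

Suppose $Y_i\neq0$, and let $Y'=Y_i^\perp Y$. Placing column $i$ first in Gram–Schmidt gives $v_Y(S+i)=\|Y_i\|^2v_{Y'}(S)$ for $i\notin S$. By (2.1), and since column $i$ of $Y'$ is zero,

$$Y_i^TN_j(Y)Y_i=\sum_{|S|=j,\ i\notin S}v_Y(S+i)=\|Y_i\|^2\,V_j(Y'). \tag{5.2}$$

In particular $b_i>0$ for nonzero columns, while zero columns have $a_i=b_i=0$. By Lemma 3.1, $\sum_\ell a_\ell=(s+1)V_{s+1}(Y)$ and $\sum_\ell b_\ell=sV_s(Y)$. The chosen index therefore satisfies

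$$\Phi_{s-1}(Y')=s\,\frac{a_i}{b_i}\le s\,\frac{\sum_\ell a_\ell}{\sum_\ell b_\ell}=\Phi_s(Y).$$

The final potential is $\Phi_0(X_C^\perp X)=\|X_C^\perp X\|_F^2$. The initial potential is the quantity $\Phi$ in (4.1), which Section 4 bounds by the right side of (1.1).

*Proof of Running Time.* A round uses at most $r\le n$ products of $m\times m$ matrices. Forming $YY^T$, evaluating all $a_i,b_i$, and updating $Y$ take $O(nm^2)$ further operations. Thus each of the $r$ rounds costs $O(nm^\omega)$. ∎

This proves the upper bound of Theorem 1.1. The next two observations are needed only for the faster running time and for the sampling claim in Theorem 1.2.

**Observation 5.1.** *If $m\le n$, a round can be implemented with $O(nm^2)$ arithmetic operations.*

*Proof.* We first make $M$ tridiagonal by the Lanczos process, without normalizing. Start from any $q_1\ne0$. For $t<m$, let $R_t$ project onto the orthogonal complement of $q_1,\dots,q_t$. Take $q_{t+1}=R_tMq_t$ if this is nonzero, and any nonzero column of $R_t$ otherwise. Maintaining $R_t$ by rank-one updates, we obtain $Q=(q_1,\dots,q_m)$ in $O(m^3)$ operations.

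Since $Mq_t\in\operatorname{span}(q_1,\dots,q_{t+1})$, the symmetric matrix $Q^TMQ$ is tridiagonal. As $Q^TQ$ is diagonal, $Q^{-1}MQ$ is tridiagonal too. Running (5.1) with this matrix in place of $M$ produces $Q^{-1}N_jQ$ at cost $O(m^2)$ per step. There are $s\le m$ steps, and changing the last two matrices back to the original basis costs $O(m^3)$. The round thus costs $O(nm^2+m^3)=O(nm^2)$. ∎

**Observation 5.2.** *Let $r\le\operatorname{rank}X$. If step (c) instead picks $i$ with probability proportional to $b_i$, the output is a volume sample.*

*Proof.* By (5.2), round $s$ picks $i$ with probability $\|Y_i\|^2V_{s-1}(Y')/(sV_s(Y))$. Only independent sets can be output. For each of the $r!$ orderings of an independent $r$-set $C$, the product of these probabilities telescopes to $v(C)/(r!\,V_r(X))$. ∎

Together with Section 4, this proves Theorem 1.2.

## 6 Lower bound on the number of columns

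**Lemma 6.1.** *Let $1\le k\le r$, $\delta>0$ and $b=\lfloor n/k\rfloor$, and suppose $r<kb$. There is $X\in\mathbb R^{n\times n}$ such that every set $C$ of $r$ columns satisfies*

$$\frac{\|X_C^\perp X\|_F^2}{\|X-X_{(k)}\|_F^2}\ge\frac{kb-r}{kb-k}\left(1+\frac{k}{r+k\delta}\right).$$

*Proof.* Take an orthonormal family consisting of vectors $f_g$ and $z_{g,j}$, for $g\in[k]$ and $j\in[b]$. Let $X$ have the $kb$ columns $f_g+\sqrt\delta\,z_{g,j}$, together with $n-kb$ zero columns. The nonzero columns are independent and form $k$ mutually orthogonal groups. Their span has dimension $kb\le n$, so we may place them isometrically in $\mathbb R^n$.

Replacing each nonzero column by the mean of its group gives a matrix of rank $k$. Hence

$$0<\|X-X_{(k)}\|_F^2\le\delta k(b-1). \tag{6.1}$$

Suppose $C$ contains $s$ columns of some group. The squared distance from any other column of that group to the span of $X_C$ is

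$$\delta+\min_{c\in\mathbb R^s}\Big[\Big(1-\sum_jc_j\Big)^2+\delta\sum_jc_j^2\Big]\ge\delta+\frac1{1+s/\delta}=\delta\Big(1+\frac1{s+\delta}\Big),$$

by Cauchy–Schwarz applied to $1=(1-\sum_jc_j)+\sum_jc_j$. The group therefore contributes at least $\delta h(s)$ to the error, where

$$h(s)=(b-s)\Big(1+\frac1{s+\delta}\Big)=b-s-1+\frac{b+\delta}{s+\delta}.$$

The function $h$ is convex and decreasing on $[0,\infty)$, and the average of $s$ over the groups is at most $r/k$. By Jensen's inequality,

$$\|X_C^\perp X\|_F^2\ge\delta k\,h(r/k)=\delta(kb-r)\Big(1+\frac{k}{r+k\delta}\Big).$$

Combining this with (6.1) proves the lemma. ∎

When $k\le r=o(n)$, we have $kb>n-k$, so $\frac{kb-r}{kb-k}=1-o(1)$. Taking $\delta=o(1)$ gives ratio at least $1+\frac kr-o(1)$. This completes the proof of Theorem 1.1.
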